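# Short proofs of the Desjardins–Lannes–Saut well-posedness theorems for stratified fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desjardins, Lannes and Saut gave two theorems on stratified flow in a strip: existence for the Boussinesq equations up to times of order $\sqrt\mu/\varepsilon$, and existence for the full Euler equations on a time interval independent of $\varepsilon$. We derive both from one elementary lemma on a domain without boundary. The first follows by reflection. The second follows from a div–curl estimate for the acceleration. The proofs include the construction of solutions and cover every real Sobolev index above the Lipschitz threshold. The second theorem, as printed, assumes too little regularity of the background density. We prove it under the necessary and sufficient condition.

## 1. Results and previous work

Let $d\ge1$, $n=d+1$, $I=(-H,0)$ and $S=\mathbb R^d\times I$. Points are written $(X,z)$, $\nabla$ is the full gradient, and $e$ is the upward unit vector. The *walls* are $z=-H$ and $z=0$. We write $\|\cdot\|_s$ and $(\cdot,\cdot)_s$ for the norm and inner product of $H^s$. Throughout, $\nu$ is a real number with
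$$\nu>1+n/2 .$$
This includes the range $\nu>d+2$ of [DLS].

The velocity $U=(V,w)$, including its initial value, satisfies $\operatorname{div}U=0$ in $S$ and $w=0$ on the walls. Put $D_t=\partial_t+\varepsilon U\cdot\nabla$. The shallow water Boussinesq system, with $H=1$ and constant $N>0$, is
$$D_tV=-\nabla_XP,\qquad \mu D_tw=-\partial_zP-\rho,\qquad D_t\rho=N^2w. \tag{1}$$
The Euler system around a density profile $\bar\rho(z)$ is
$$(\bar\rho+\varepsilon\rho)D_tU=-\nabla P-g\rho e,\qquad D_t\rho=-\bar\rho'w. \tag{2}$$
A *solution* on $[0,T]$ is a pair $(U,\rho)\in C([0,T];H^\nu(S))$ that satisfies the equations with $\nabla P\in C([0,T];L^2(S))$.

### The long-time theorem

Let $M=\mathbb R^d\times(\mathbb R/2\mathbb Z)$. Extend $V$ evenly in $z$, and $w,\rho$ oddly, to $M$. Call $(U,\rho)$ *reflectable* if these extensions belong to $H^\nu(M)$.

**Theorem A.** *Let $\varepsilon>0$ and $0<\mu\le1$, and write $y=(V,\sqrt\mu\,w,\rho/N)$. Suppose that the initial datum is reflectable and $\|y^0\|_{H^\nu(M)}\le R$. Then (1) has a unique solution on*
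$$\Big[0,\ \frac{c\sqrt\mu}{\varepsilon R}\Big],\qquad c=c(d,\nu)>0 .$$
*The solution remains reflectable, and $\|y(t)\|_{H^\nu(M)}\le2R$.*

For integer $\nu$, a datum in $H^\nu(S)$ is reflectable exactly when, on the walls,
$$\partial_z^jV^0=0\quad(j<\nu\text{ odd}),\qquad \partial_z^jw^0=\partial_z^j\rho^0=0\quad(j<\nu\text{ even}).$$
Indeed, the extensions are piecewise $H^\nu$, and these conditions say that their $z$-derivatives of order less than $\nu$ have no jumps.

Theorem 2 of [DLS] assumes these conditions, with $\nu$ even and $\nu>d+2$. It follows from Theorem A by taking $R=1+\|(V^0,w^0,\rho^0/N)\|_{H^\nu(M)}$, which is independent of $\varepsilon$ and $\mu$.

### The local theorem

Put $\delta(z)=-z(z+H)$, and consider the condition
$$\bar\rho\in H^\nu(I),\qquad \delta\bar\rho''\in H^{\nu-1}(I). \tag{P}$$
It holds, for example, if $\bar\rho\in H^{\nu+1}(I)$.

**Theorem B.** *Assume (P). Let $0<\varepsilon\le1$, $(U^0,\rho^0)\in H^\nu(S)$ and $\bar\rho+\varepsilon\rho^0\ge\rho_{\min}>0$. Then (2) has a unique solution on an interval $[0,T]$. Both $1/T$ and $\sup_{[0,T]}\|(U,\rho)\|_\nu$ are bounded in terms of $d,\nu,g,H,\rho_{\min}$, the norms in (P), and $\|(U^0,\rho^0)\|_\nu$, independently of $\varepsilon$.*

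Theorem 1 of [DLS] asserts this for positive, strictly stable profiles with $\bar\rho\in W^{\nu,\infty}$ in place of (P). That hypothesis must be corrected: the estimate of the term $f_1$ there takes $\nu$ derivatives of $\bar\rho'w$. Section 5 gives a counterexample and proves that (P) is necessary. Thus Theorem B covers every profile for which the conclusion of [DLS, Theorem 1] is true. It does not need stability of the stratification.

### Previous proofs

As far as I know, [DLS] contains the only previous proof of the long-time theorem. The closest other results are these.

- Fradin [F] allows shear and variable stratification, using isopycnal coordinates and Alinhac's good unknown. His existence time does not grow as $\varepsilon\to0$.
- Castro, Córdoba and Lear [CCL] and Jang and Kim [JK] use the same wall conditions for damped, horizontally periodic systems with $\mu=1$. They propagate the conditions by induction on traces and use sine and cosine bases.
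- Local theory for variable density is classical in bounded domains [BV] and in the whole space [D]. Lin, Wang and Zeng [LWZ] treat background flows through an ODE on a manifold of diffeomorphisms. Their domains do not include the infinite strip.

### What is new

The contribution is a simpler route to both theorems.

| Step in [DLS] | Replacement |
|---|---|
| Induction on the wall traces of derivatives of $w,\rho,P,V$ | One symmetry and uniqueness |
| Energy with even vertical derivatives, and a norm equivalence lemma | The ordinary $H^\nu$ norm |
| Pressure lemma, with horizontal and vertical inductions for a variable-coefficient Neumann problem | The two identities (9) and a constant-coefficient estimate |
| Anisotropic product and commutator estimates, based on Kato–Ponce and Coifman–Meyer | Ordinary Sobolev calculus and Young's inequality |
| Construction of solutions, omitted there | Lemma 1, used for both theorems |

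The range of $\nu$ is also larger than in [DLS], and the condition on $\bar\rho$ is sharp.

The individual tools are classical. The parity formulation is standard for viscous primitive and Boussinesq equations; see [PZ]. The cancellation of large skew-symmetric terms goes back to [KM]. Lemma 1 is Friedrichs' method; compare [MB, Ch. 3]. That the acceleration loses no derivative underlies [EM]. Relaxing incompressibility and recovering it afterwards is an idea from [BB] and [KL]. No result of these works is used below.

### Conventions

A field $a\in L^2(S)^n$ is *tangent* if $\operatorname{div}a\in L^2$ and its normal trace vanishes on the walls. Let $\mathcal H$ be the closed subspace of tangent, divergence-free fields, and let $\mathbb P$ be the orthogonal projection onto it.

We use the Helmholtz decomposition: $\mathcal H^\perp$ consists of the gradients in $L^2$. Indeed, a field orthogonal to $\mathcal H$ is curl-free, hence a gradient. Conversely, removing small horizontal frequencies approximates any gradient in $L^2$ by gradients of $H^1$ functions, and these are orthogonal to $\mathcal H$ by Green's formula.

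## 2. Existence without boundary

In this section the domain is $M$ or $\mathbb R^n$, and $\|f\|_s=\|\langle D\rangle^sf\|_0$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $\Pi$ be a matrix Fourier multiplier that is an orthogonal projection on $(L^2)^{n+1}$. Put $Y=\Pi(H^\nu)^{n+1}$.

**Lemma 1.** *Let $b:Y\to(H^\nu)^n$ and $G:Y\to Y$. Suppose that on each bounded subset of $Y$ these maps are bounded, and are Lipschitz for the $L^2$ norms. Suppose also that*
$$\|b(y)\|_\nu\le K,\qquad |(G(y),y)_\nu|\le KR^2\qquad\text{whenever }\|y\|_\nu\le2R. \tag{3}$$
*Then for $y^0\in Y$ with $\|y^0\|_\nu\le R$, the problem*
$$\partial_ty=F(y):=G(y)-\Pi\big(b(y)\cdot\nabla y\big),\qquad y(0)=y^0, \tag{4}$$
*has a unique solution in $C([-T,T];Y)$, where $T=c(n,\nu)/K$. It satisfies $\|y(t)\|_\nu\le2R$.*

*Proof.* We first show that
$$|(b\cdot\nabla f,f)_s|\le C\|b\|_\nu\|f\|_s^2\qquad(s\in\{0,\nu\},\ f\in H^{s+1}). \tag{5}$$
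For $s=0$, integrate by parts. For $s=\nu$, apply the case $s=0$ to $\langle D\rangle^\nu f$. It remains to bound $[\langle D\rangle^\nu,b]\cdot\nabla f$ in $L^2$ by $C\|b\|_\nu\|f\|_\nu$. This follows from Young's convolution inequality, since
$$\big|\langle\xi+\eta\rangle^\nu-\langle\eta\rangle^\nu\big|\,|\eta|\le C\big(\langle\xi\rangle^\nu\langle\eta\rangle+\langle\xi\rangle\langle\eta\rangle^\nu\big),\qquad \|\langle\xi\rangle\hat f\|_{L^1}\le C\|f\|_\nu .$$

*Approximation.* Let $J_k$ be the Fourier cutoff to $|\xi|\le k$. The equation $\partial_ty_k=J_kF(y_k)$, with $y_k(0)=J_ky^0$, is a locally Lipschitz ODE in $J_kY$. As long as $\|y_k\|_\nu\le2R$, (3) and (5) give
$$\|y_k(t)\|_\nu^2\le\|y^0\|_\nu^2+CKR^2|t|. \tag{6}$$
Hence $y_k$ exists, with norm at most $2R$, for $|t|\le T:=1/(CK)$.

*Convergence and uniqueness.* On a bounded subset of $Y$, the Lipschitz assumptions and (5) give, for some $L$,
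$$\|F(y)-F(\tilde y)\|_0\le L\|y-\tilde y\|_1,\qquad |(F(y)-F(\tilde y),y-\tilde y)_0|\le L\|y-\tilde y\|_0^2 .$$
The second inequality gives uniqueness. Since $F(y_k)$ is bounded in $H^1$, we have $\|(1-J_k)F(y_k)\|_0=O(1/k)$. Thus for $l\ge k$,
$$\Big|\frac d{dt}\|y_k-y_l\|_0^2\Big|\le L'\big(\|y_k-y_l\|_0^2+k^{-2}\big).$$
By Gronwall's lemma and interpolation, $y_k$ converges in $C([-T,T];H^1)$. The limit $y$ solves (4), satisfies (6), and is weakly continuous in $Y$.

*Continuity.* Weak continuity and (6) imply strong continuity in $Y$ at $t=0$. The construction can be restarted from any $y(t_0)$, with larger $R$ and $K$. By uniqueness, $y$ is also continuous at $t_0$. ∎

## 3. Proof of Theorem A

In the variable $y=(V,\sqrt\mu\,w,\rho/N)$, system (1) reads
$$\partial_ty+\varepsilon U\cdot\nabla y+\big(\nabla_XP,\ \mu^{-1/2}\partial_zP,\ 0\big)=\frac N{\sqrt\mu}Ay, \tag{7}$$
where $Ay=(0,\dots,0,-y_{n+1},y_n)$. The matrix $A$ is constant and skew-symmetric.

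**Solving on $M$.** The condition $\operatorname{div}U=0$ says that $\hat y(\xi)$ is orthogonal to
$$\kappa(\xi)=(\xi_1,\dots,\xi_d,\mu^{-1/2}\xi_n,0).$$
Let $\Pi$ be the multiplier that projects onto $\kappa(\xi)^\perp$. The reflected datum belongs to $Y$. Take
$$b(y)=\varepsilon U,\qquad G(y)=\frac N{\sqrt\mu}\Pi Ay .$$
These maps are linear and bounded on every $H^s$. For $y\in Y$,
$$\|b(y)\|_\nu\le\frac\varepsilon{\sqrt\mu}\|y\|_\nu,\qquad (G(y),y)_\nu=0 .$$
Lemma 1 applies with $K=2R\varepsilon/\sqrt\mu$ and gives the stated time and bound.

The kernel of $\Pi$ consists of fields $(q_1,\dots,q_d,\mu^{-1/2}q_n,0)$ with $q$ curl-free. Such a $q$ is a gradient on $S$. So the restriction of $y$ to $S$ solves (7).

**The wall condition.** The map
$$(V,w,\rho)(X,z)\longmapsto(V,-w,-\rho)(X,-z)$$
commutes with $\Pi$, with $A$, and with $y\mapsto U\cdot\nabla y$. It fixes the datum, so by uniqueness it fixes the solution. Thus the solution is reflectable. Being continuous, odd and $2$-periodic, $w$ vanishes at $z=0$ and $z=-1$.

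**Uniqueness on $S$.** Let $y,\tilde y$ be any two solutions on $S$, reflectable or not. Subtract their equations and test with $y-\tilde y$. The pressure term vanishes because $U-\tilde U\in\mathcal H$. The transport by $U$ and the term in $A$ also vanish. This leaves
$$\frac12\frac d{dt}\|y-\tilde y\|_0^2\le\frac\varepsilon{\sqrt\mu}\|\nabla\tilde y\|_{L^\infty}\|y-\tilde y\|_0^2,$$
and Gronwall's lemma finishes the proof. ∎

## 4. Proof of Theorem B

We define $H^s(S)$ by restriction from $\mathbb R^n$, and fix an extension operator $E$ that is bounded on $L^2$ and on $H^\nu$. We use the usual Sobolev product and composition estimates [RS]. Since $\nu-1>n/2$, applying them on unit cylinders gives:

**(S)** Let $\phi=\beta(z)+f$ with $\beta\in H^{\nu-1}(I)$ and $f\in H^{\nu-1}(S)$, and let $\Phi\in C^\infty(\mathbb R)$. Then multiplication by $\Phi(\phi)$ is bounded on $H^s(S)$ for $0\le s\le\nu-1$. Its norm is bounded in terms of $\Phi$ and the norms of $\beta$ and $f$.

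### 4.1 The div–curl estimate

Write $p\wedge q=(p_iq_j-p_jq_i)_{i<j}$ and $\operatorname{curl}a=\nabla\wedge a$. The next estimate is classical, and in a flat strip its proof is short.

**Lemma 2.** *Let $s\ge0$. If $a$ is tangent and $a,\operatorname{div}a,\operatorname{curl}a\in H^s(S)$, then*
$$\|a\|_{s+1}\le C\big(\|a\|_s+\|\operatorname{div}a\|_s+\|\operatorname{curl}a\|_s\big).$$

*Proof.* Denote the sum on the right by $B$. We have
$$\partial_za_n=\operatorname{div}a-\sum_{i\le d}\partial_ia_i,\qquad \partial_za_i=\partial_ia_n-(\operatorname{curl}a)_{in}\quad(i\le d).$$
So it suffices to prove $\|\nabla_Xa\|_s\le CB$. By these identities and mollification in $X$, we may assume that $a$ and all its horizontal derivatives lie in $H^{s+1}$.

For $i<j$, two integrations by parts give $\int\partial_ia_j\,\partial_ja_i=\int\partial_ia_i\,\partial_ja_j$, because $a_n=0$ on the walls. Expanding the squares, we obtain
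$$\|\nabla a\|_0^2=\|\operatorname{div}a\|_0^2+\|\operatorname{curl}a\|_0^2 .$$

If $0\le s<1$, apply this identity to $\Lambda^sa$, where $\Lambda=(1-\Delta_X)^{1/2}$. The inequalities $\|\nabla_Xf\|_s\le\|\Lambda^sf\|_1$ and $\|\Lambda^sf\|_0\le\|f\|_s$ hold on $\mathbb R^n$ by Plancherel, and hence on $S$. They give $\|\nabla_Xa\|_s\le CB$.

If $s\ge1$, apply the lemma at level $s-1$ to the tangent fields $\partial_ia$, $i\le d$. ∎

The field $\mathbb Pu$ is tangent and divergence-free, and has the same curl as $u$. Iterating Lemma 2 shows that $\mathbb P$ is bounded on $H^\nu(S)$.

### 4.2 The acceleration is as smooth as the velocity

From now on, $C$ may depend on the parameters listed in Theorem B and on a bound for the $H^\nu$ norms of the velocities and densities involved. It never depends on $\varepsilon$.

Fix a smooth function $\chi\ge\rho_{\min}/2$ with $\chi(x)=x$ for $x\ge\rho_{\min}$.

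**Lemma 3.** *Let $v\in\mathcal H\cap H^\nu$, $\rho\in H^\nu$ and $r=\chi(\bar\rho+\varepsilon\rho)$. There is a unique $a=a(v,\rho)\in L^2$ such that*
$$a-\varepsilon v\cdot\nabla v\in\mathcal H,\qquad ra+g\rho e\in\mathcal H^\perp. \tag{8}$$
*It satisfies*
$$\|a(v,\rho)\|_\nu\le C,\qquad \|a(v,\rho)-a(\tilde v,\tilde\rho)\|_0\le C\|(v-\tilde v,\rho-\tilde\rho)\|_0 .$$

*Proof.* For $f,h\in L^2$, the linear problem
$$a-f\in\mathcal H,\qquad ra+h\in\mathcal H^\perp$$
has a unique solution, and $\|a\|_0\le C(\|f\|_0+\|h\|_0)$. This is the Lax–Milgram lemma for the unknown $a-f\in\mathcal H$. It defines $a(v,\rho)$ and bounds it in $L^2$.

For $v,\tilde v\in\mathcal H\cap H^\nu$, the field $v\cdot\nabla\tilde v$ is tangent, because the walls are flat. Its divergence is $\sum_{i,j}\partial_iv_j\,\partial_j\tilde v_i$. Hence $a$ is tangent. Taking the divergence of the first relation in (8) and the curl of the second gives
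$$\operatorname{div}a=\varepsilon\sum_{i,j}\partial_iv_j\,\partial_jv_i,\qquad \operatorname{curl}a=-\frac1r\big(\nabla r\wedge a+g\nabla\rho\wedge e\big). \tag{9}$$
By (S) and Lemma 2,
$$\|a\|_{s+1}\le C(1+\|a\|_s)\qquad(0\le s\le\nu-1).$$
Starting from $s=0$, finitely many steps give $\|a\|_\nu\le C$.

The divergence of $v\cdot\nabla\tilde v$ is symmetric in $v$ and $\tilde v$, so $v\cdot\nabla\tilde v-\tilde v\cdot\nabla v\in\mathcal H$. Therefore $a-\tilde a$ solves the linear problem with
$$f=\varepsilon(v-\tilde v)\cdot\nabla(v+\tilde v),\qquad h=g(\rho-\tilde\rho)e+(r-\tilde r)\tilde a .$$
Since $\nabla v$, $\nabla\tilde v$ and $\tilde a$ are bounded functions, the Lipschitz estimate follows. ∎

### 4.3 The source in the density equation

Let $w\in H^\nu(S)$ vanish on the walls. Then $w/z=\int_0^1(\partial_zw)(X,\theta z)\,d\theta$. The dilation $z\mapsto\theta z$ acts on $H^s(S)$ with norm at most $C\theta^{-1/2}$. This is clear for integer $s\ge0$ and follows for real $s\ge0$ by interpolation.

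The same argument applies at the other wall, and $H/\delta=1/(z+H)-1/z$. We obtain Hardy's inequality
$$\|w/\delta\|_{\nu-1}\le C\|w\|_\nu. \tag{10}$$
Since $\nabla(\bar\rho'w)=\bar\rho'\nabla w+(\delta\bar\rho'')(w/\delta)e$, (P) and (S) give
$$\|\bar\rho'w\|_\nu\le C\|w\|_\nu. \tag{11}$$
If $\bar\rho\in H^{\nu+1}(I)$, then (11) follows from (S) alone and Hardy's inequality is not needed.

### 4.4 Existence and uniqueness

For $y=(u,\rho)\in H^\nu(\mathbb R^n)^{n+1}$, put
$$v=\mathbb P(u|_S),\qquad b(y)=\varepsilon Ev,\qquad G(y)=E\big(a(v,\rho|_S),\,-\bar\rho'v_n\big).$$
Take $\Pi=\mathrm{Id}$, $y^0=E(U^0,\rho^0)$ and $R=1+\|y^0\|_\nu$. By Lemma 3 and (11), the hypotheses of Lemma 1 hold with $K=C$. We obtain a solution with the required time and bound. Its restriction to $S$ satisfies
$$\partial_tu+\varepsilon v\cdot\nabla u=a(v,\rho),\qquad \partial_t\rho+\varepsilon v\cdot\nabla\rho=-\bar\rho'v_n. \tag{12}$$

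*Removing the projection.* The field $q=u-v\in\mathcal H^\perp$ vanishes initially. By (8) and integration by parts,
$$\frac12\frac d{dt}\|q\|_0^2=(\partial_tu,q)_0=(a-\varepsilon v\cdot\nabla v,q)_0-\varepsilon(v\cdot\nabla q,q)_0=0 .$$
Thus $u=v=:U$ lies in $\mathcal H$.

*Removing the cutoff.* By (12), $D_t(\bar\rho+\varepsilon\rho)=0$. The flow of the Lipschitz tangent field $\varepsilon U$ preserves $\overline S$. Hence $\bar\rho+\varepsilon\rho\ge\rho_{\min}$, and $r=\bar\rho+\varepsilon\rho$. Since $a=D_tU$, the second relation in (8) is the momentum equation of (2).

*Uniqueness.* Every solution of (2) satisfies the same lower bound and has $\partial_tU\in\mathcal H$. So $D_tU=a(U,\rho)$, and (12) holds with $u=v=U$. Subtract (12) for two solutions and test with their difference. The Lipschitz estimate of Lemma 3 gives
$$\frac d{dt}\|(U-\tilde U,\rho-\tilde\rho)\|_0^2\le C\|(U-\tilde U,\rho-\tilde\rho)\|_0^2 ,$$
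so solutions with the same datum agree. ∎

## 5. Condition (P) is necessary

This section is not used in the proofs above. It justifies the change of hypothesis in Theorem B.

Choose $\psi\in C_c^\infty(\mathbb R^d)$ with $\psi=X_1$ for $|X|\le1$, and take the datum
$$V^0=(-\psi\delta',0,\dots,0),\qquad w^0=\delta\,\partial_1\psi,\qquad\rho^0=0 .$$
The velocity is smooth, tangent and divergence-free. On $Q=\{|X|<1\}\times I$ we have $w^0=\delta$.

**Proposition C.** *Let $\bar\rho$ be Lipschitz with positive infimum. Suppose that, for all small $\varepsilon$, (2) has a solution with this datum on a fixed interval $[0,T]$, bounded in $H^\nu$ uniformly in $\varepsilon$. Then (P) holds.*

*Proof.* Testing the momentum equation with $\partial_tU\in\mathcal H$ bounds $\partial_tU$ in $L^2$, uniformly in $\varepsilon$. By interpolation, $U(t)\to U^0$ in $W^{1,\infty}$ as $t\to0$, uniformly in $\varepsilon$. Also $|w-w^0|/\delta\le(2/H)\|\partial_z(w-w^0)\|_{L^\infty}$. So we can fix $\tau>0$ such that $w/\delta\ge1/2$ on $[0,\tau]\times Q$ for all small $\varepsilon$.

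Let $W$ be a weak $H^\nu$ limit of $\int_0^\tau w\,dt$ along a sequence $\varepsilon\to0$. The density equation gives
$$\rho(\tau)+\bar\rho'\int_0^\tau w\,dt=O(\varepsilon)\quad\text{in }L^2 .$$
Hence $Z=\bar\rho'W\in H^\nu(S)$. Both $W$ and $Z$ vanish on the walls. By (10), $\omega=W/\delta$ and $Z/\delta$ belong to $H^{\nu-1}(S)$.

On $Q$ we have $\omega\ge\tau/2$, so (S) gives, in turn,
$$\bar\rho'=\frac{Z/\delta}{\omega}\in H^{\nu-1}(Q),\qquad \delta\bar\rho''=\frac{\partial_zZ-\bar\rho'\partial_zW}{\omega}\in H^{\nu-1}(Q).$$
These functions depend only on $z$, so (P) holds. ∎

The proof bounds the norms in (P) in terms of $T$, the bound on the solutions, and the Lipschitz norm and infimum of $\bar\rho$. So the constants in Theorem B must depend on those norms.

For an explicit counterexample, take
$$\bar\rho(z)=c_0-z-(z+H/2)_+^\nu$$
with $c_0$ large. This profile is positive, belongs to $W^{\nu,\infty}(I)$, and has $-\bar\rho'$ bounded and at least $1$. It therefore meets the printed hypotheses of [DLS, Theorem 1]. It is not in $H^{\nu+1}$ near $z=-H/2$, so (P) fails, and by Proposition C so does the conclusion.
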